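\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Cen}{C}
\DeclareMathOperator{\Zen}{Z}
\DeclareMathOperator{\rank}{rk}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Uniform pro-$p$ groups at all primes]{Recognising uniform
  pro-$p$ groups at all primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Klopsch and Snopce conjectured that, for odd $p$, a torsion-free
  pro-$p$ group $G$ of finite rank is uniform exactly when
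  $d(G) = \dim(G)$.  Gonz\'alez-S\'anchez and Zugadi-Reizabal proved
  this for $p \geq 5$.  We settle the remaining case $p=3$, and for
  $p \geq 5$ we show that it is enough to exclude finite normal
  subgroups.

  We also treat the prime $2$.  Answering two questions of Klopsch, we
  prove that every torsion-free compact $2$-adic Lie group has rank
  equal to its dimension, and that every $d$-maximal pro-$2$ group is
  soluble, indeed finite.  It follows that a torsion-free pro-$2$
  group $G$ of finite rank is uniform if and only if it maps onto
  $(\Z/4\Z)^{\dim(G)}$.
\end{abstract}

\maketitle

\section{Introduction}

The theory of $p$-adic analytic groups, founded by Lazard~\cite{La65},
can be built on a single class of pro-$p$ groups, as is done
in~\cite{DDMS}.  For a prime $p$, put $\mathbf{p} = p$ if $p$ is odd
and $\mathbf{p} = 4$ if $p=2$.  A pro-$p$ group $G$ is
\emph{powerful} if $[G,G] \leq G^{\mathbf{p}}$.  The finitely
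generated, torsion-free, powerful pro-$p$ groups are the
\emph{uniform} groups; see \cite[Theorem~4.5]{DDMS}.

Write $d(G)$ for the minimal number of generators of $G$, and
$\rank(G)$ for its \emph{rank}, the supremum of $d(H)$ over all closed
subgroups~$H$.  A pro-$p$ group $G$ of finite rank has a uniform open
normal subgroup $U$, and $d(U)$ is the dimension $\dim(G)$ of $G$ as a
$p$-adic manifold.  It also has a largest finite normal subgroup, the
\emph{periodic radical}~$\pi(G)$.  Klopsch~\cite[Theorem~1.3]{Kl11}
proved that $\rank(G) = \dim(G)$ when $p$ is odd and $\pi(G)=1$.

Klopsch and Snopce~\cite[Conjecture~1.1]{KS} conjectured that, for odd
$p$, the equation $d(G) = \dim(G)$ singles out the uniform groups
among the torsion-free pro-$p$ groups of finite rank.  They verified
this for several classes, including soluble groups and groups of
dimension less than~$p$.  They also showed that it would follow if
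every finite $p$-group $G$ with
$d(G) = \log_p \lvert \Omega_1(G) \rvert$ were powerful.
Gonz\'alez-S\'anchez and Zugadi-Reizabal~\cite{GZ} proved the latter
statement, and with it the conjecture, for $p \geq 5$.  For $p=3$ they
gave counterexamples to the statement about finite groups, leaving the
conjecture undecided.  For $p=2$ even the inequality
$d(G) \leq \dim(G)$ for torsion-free $G$ has, to our knowledge,
remained open; see \cite[Question~1.1]{Kl11}.

\subsection{Main results} \label{sec:main}
Our first theorem is the conjecture in full.  The new case is $p=3$,
but the proof is the same for all odd primes and does not
use~\cite{GZ}.

\begin{thm} \label{thm:odd}
  For every odd prime $p$, a torsion-free pro-$p$ group $G$ of finite
  rank is uniform if and only if $d(G) = \dim(G)$.
\end{thm}

For $p \geq 5$ the absence of torsion can be moved from the hypothesis
to the conclusion.  The next result removes the solubility assumption
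from \cite[Theorem~1.2]{KS}.

\begin{thm} \label{thm:radical}
  For $p \geq 5$, every pro-$p$ group $G$ of finite rank with
  $\pi(G)=1$ and $d(G) = \dim(G)$ is uniform.
\end{thm}

We turn to the prime~$2$.

\begin{thm} \label{thm:rank}
  Every pro-$2$ group $G$ of finite rank satisfies
  \[
    \dim(G) \leq \rank(G) \leq \dim(G) +
    \max \{ d(F) \mid F \leq G \text{ finite} \}.
  \]
  Moreover,
  \begin{enumerate}
  \item if $G$ is torsion-free, then $\rank(G) = \dim(G)$;
  \item if $\pi(G)=1$, then $\rank(G) \leq 2 \dim(G)$.
  \end{enumerate}
\end{thm}

A torsion-free compact $2$-adic Lie group is a pro-$2$ group, so (1)
gives a positive answer to \cite[Question~1.1]{Kl11}.  The bound in
(2) is attained in every dimension; see Example~\ref{ex:sharp}.  We
obtain a characterisation of uniform groups with no restriction
on~$p$.

\begin{cor} \label{cor:all-p}
  Let $p$ be any prime and let $G$ be a torsion-free pro-$p$ group of
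  finite rank.  Then $G$ is uniform if and only if it has a quotient
  isomorphic to $(\Z/\mathbf{p}\Z)^{\dim(G)}$.
\end{cor}

Theorem~\ref{thm:rank} rests on a result about finite groups.  A
finitely generated pro-$p$ group $G$, possibly finite, is
\emph{$d$-maximal} if $d(H) < d(G)$ for all proper open
subgroups~$H$.  Adapting an argument of Thompson~\cite{Th69},
Laffey~\cite{Laf73} showed that $d$-maximal finite $p$-groups have
class at most $2$ when $p$ is odd.  Minh~\cite{Mi96} found a
$d$-maximal $2$-group of class~$3$, and it is an open question whether
the class is bounded for $p=2$; see~\cite{LSS}.  We do not decide that
question, but we bound the class in terms of $d(G)$.  Here $P_i(G)$
denotes the $i$th term of the lower $p$-series.

\begin{thm} \label{thm:dmax}
  Let $G$ be a $d$-maximal finite $2$-group.  Put $d = d(G)$ and
  $d_i = \log_2 \lvert P_i(G) : P_{i+1}(G) \rvert$.  Then
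  $d_{i+1} < d_i$ whenever $d_i > 0$.  Consequently, $G$ has class at
  most $d$, exponent at most $2^d$ and order at most $2^{d(d+1)/2}$.
\end{thm}

The proofs start from Thompson's argument, which replaces a group by a
smaller one needing at least as many generators.  For odd $p$ the new
point is that, once the number of generators equals the dimension,
uniformity passes back up from the smaller group to the larger one.
For $p=2$ the new point is that a repetition in the sequence
$d_2, d_3, \ldots$ produces a system of quadrics to which a theorem of
Serre applies.

\subsection{Some applications} \label{sec:applications}
Klopsch~\cite[Question~1.6]{Kl11} asked whether $d$-maximal pro-$2$
groups are soluble.  More is true.

\begin{cor} \label{cor:finite}
  Every $d$-maximal pro-$2$ group is finite.
\end{cor}

Yal\c{c}\i n~\cite{Ya00} proved that an elementary abelian $p$-group
acting freely on an $n$-torus has rank at most~$n$.
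Theorem~\ref{thm:rank} gives a related bound for flat manifolds with
arbitrary holonomy.

\begin{cor} \label{cor:flat}
  If $\Gamma$ is the fundamental group of a closed flat $n$-manifold,
  then $\dim_{\F_2} H^1(\Gamma,\F_2) \leq n$.
\end{cor}

\subsection{Notation}
Subgroups of profinite groups are closed, and generation is
topological.  We write $G^m$ for the subgroup generated by the $m$th
powers, $\Phi(G) = G^p[G,G]$ for the Frattini subgroup, and
$[x,y] = x^{-1}y^{-1}xy$; longer commutators are left-normed.  The
lower $p$-series is given by $P_1(G) = G$ and
$P_{i+1}(G) = P_i(G)^p[P_i(G),G]$.  It satisfies
$[P_i(G),P_j(G)] \leq P_{i+j}(G)$.  A \emph{lattice} is a free
$\Z_p$-module of finite rank, and $d_R(M)$ is the minimal number of
generators of an $R$-module~$M$.  Results in \cite{Kl11} and \cite{KS}
are numbered as in the arXiv versions.


\section{Finite $d$-maximal groups} \label{sec:finite}

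\subsection{}
We begin with the argument of Thompson and Laffey; compare
\cite[Theorem~3.3]{GK} and \cite[Lemma~4.2]{Kl11}.  For structural
results of this kind on $d$-maximal $2$-groups see
Kahn~\cite{Ka97} and also~\cite{AZG}.  We include a proof because we
need the subgroups that the argument produces, and not only the final
inequality.

\begin{lem} \label{lem:descent}
  Let $G$ be a finite $p$-group and put $\Phi = \Phi(G)$.  Assume that
  $P_3(G) \neq 1$ if $p$ is odd, and that $[\Phi,G] \not\leq \Phi^2$
  if $p=2$.  Then $G$ has normal subgroups
  $Z \leq \Phi \leq C \lneq G$ such that
  \[
    \Phi(C) [\Phi,G] \leq Z \quad \text{and} \quad
    \lvert G : C \rvert = \lvert \Phi : Z \rvert.
  \]
  In particular, $C/Z$ is elementary abelian of rank $d(G)$, and
  $d(C) \geq d(G)$.
\end{lem}

\begin{proof}
  Suppose first that $[\Phi,G] \neq 1$.  Choose a normal subgroup $N$
  of $G$ as follows: for odd $p$ it has index $p$ in $[\Phi,G]$, and
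  for $p=2$ it has index $2$ in $[\Phi,G]\Phi^2$ and
  contains~$\Phi^2$.  As $N \leq \Phi$, it is enough to find $Z$ and
  $C$ in~$G/N$.  We may thus assume that $T = [\Phi,G]$ is central of
  order $p$, and that $\Phi^2=1$ if $p=2$.

  Put $C = \Cen_G(\Phi)$ and $Z = \Phi \cap \Zen(G)$.  Commutation
  induces a non-degenerate bimultiplicative pairing
  $\Phi/Z \times G/C \to T$.  So $\Phi/Z$ and $G/C$ are non-trivial
  elementary abelian groups of the same order.  In particular
  $\Phi \leq C$, and clearly $T \leq Z$.

  It remains to see that $\Phi(C)$ is central in~$G$.  We have
  $[C,G,C] \leq [\Phi,C] = 1$, so $[C,C,G]=1$ by the three subgroup
  lemma.  Let $c \in C$, $g \in G$ and $u = [c,g] \in \Phi$.  Since
  $u$ commutes with $c$, we have $[c^p,g] = u^p$.  For $p=2$ this
  element is trivial.  For odd $p$ we use $g^p \in \Phi$ and
  $[u,g] \in T$ to obtain
  \[
    1 = [c,g^p] = u \, u^g \cdots u^{g^{p-1}}
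    = u^p [u,g]^{p(p-1)/2} = u^p.
  \]
  In both cases $c^p$ is central.

  Now suppose that $[\Phi,G]=1$, so that $p$ is odd and
  $\Phi^p \neq 1$.  From $[x,y]^p = [x^p,y] = 1$ we get $[G,G]^p = 1$,
  and hence $[G,G] \neq \Phi$.  Thus there is an epimorphism
  $\theta \colon G \to \Z/p^2\Z$.  The subgroups
  $C = \theta^{-1}(p\Z/p^2\Z)$ and $Z = \Phi \cap \ker \theta$ have
  the required properties.
\end{proof}

\subsection{}
For $p=2$ we need a fact about quadratic maps.  Condition
\eqref{equ:closed} below is the criterion of Pakianathan and
Yal\c{c}\i n~\cite{PY} for such a map to be Bockstein closed.  The
conclusion is a case of Serre's theorem on ideals invariant under the
Steenrod algebra~\cite{Se65}, which was used in a similar way by
Carlsson~\cite{Ca80}.  We give a direct proof.

\begin{lem} \label{lem:quadratic}
  Let $Q \colon V \to W$ be a quadratic map between finite-dimensional
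  $\F_2$-vector spaces, with associated bilinear map
  $B(x,y) = Q(x+y)+Q(x)+Q(y)$.  Assume that there is a linear map
  $\Lambda \colon V \to \End(W)$ with
  \begin{equation} \label{equ:closed}
    B(x,y) = \Lambda(y) Q(x) + \Lambda(x) B(x,y)
    \quad \text{for all $x,y \in V$.}
  \end{equation}
  Then $Q$ vanishes on a subspace of $V$ of codimension at most
  $\dim W$.
\end{lem}

\begin{proof}
  Fix a basis $(e_i)$ of $V$ and put $Q_i = Q(e_i)$,
  $B_{ij} = B(e_i,e_j)$ and $\Lambda_i = \Lambda(e_i)$.  For distinct
  $i,j,l$, substituting $(e_i,e_i)$, $(e_i,e_j)$ and $(e_i+e_j,e_l)$
  into \eqref{equ:closed} gives
  \begin{equation} \label{equ:coeff}
    \begin{gathered}
      \Lambda_i Q_i = 0, \qquad
      \Lambda_j Q_i + \Lambda_i B_{ij} = B_{ij}, \\
      \Lambda_i B_{jl} + \Lambda_j B_{il} + \Lambda_l B_{ij} = 0.
    \end{gathered}
  \end{equation}
  Let $k$ be an algebraic closure of~$\F_2$.  Extend $B$ bilinearly
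  and $\Lambda$ linearly to $V \otimes k$, and for $v = \sum v_i e_i$
  put
  \[
    Q(v) = \sum_i v_i^2 Q_i + \sum_{i<j} v_i v_j B_{ij},
    \qquad \sigma v = \sum_i v_i^2 e_i.
  \]
  Expanding the product and using \eqref{equ:coeff}, we find
  \begin{equation} \label{equ:frob}
    \Lambda(v) Q(v) = \sum_{i \neq j} v_i^2 v_j B_{ij}
    = B(v, \sigma v).
  \end{equation}
  Let $X = \{ v \in V \otimes k \mid Q(v) = 0 \}$.  This set is
  invariant under~$\sigma$.

  \smallskip

  \noindent \emph{Claim.} For all $v \in X$ and $m \geq 0$ we have
  $B(v,\sigma^m v) = 0$.

  \smallskip

  \noindent \emph{Proof of the claim.} The case $m=0$ is clear and the
  case $m=1$ follows from \eqref{equ:frob}.  Assume the assertion up
  to some $m \geq 1$.  Then $w = v + \sigma^m v$ lies in $X$, so
  \begin{multline*}
    0 = B(w,\sigma w) = B(v,\sigma^{m+1}v) + B(v,\sigma v) \\
    + B(\sigma v, \sigma^m v) + B(\sigma^m v,\sigma^{m+1} v).
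  \end{multline*}
  The last three terms vanish by the induction hypothesis for $v$,
  $\sigma v$ and $\sigma^m v$.  The claim follows.

  \smallskip

  Hence, for $v \in X$, the span of $v, \sigma v, \sigma^2 v, \ldots$
  is contained in~$X$.  This span is $\sigma$-invariant, so its
  reduced echelon basis is fixed by $\sigma$ and lies in~$V$.
  Therefore $X$ is a union of finitely many spaces $V_0 \otimes k$
  with $V_0 \leq V$.  On the other hand, $X$ is a non-empty algebraic
  set defined by $\dim W$ equations, so it has dimension at least
  $\dim V - \dim W$.  One of the spaces $V_0$ is thus as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dmax}]
  We may assume that $G \neq 1$.  Put $G_i = P_i(G)$ and
  $M_i = G_i/G_{i+1}$, written additively, and let $V = M_1$.  Since
  $G$ is $d$-maximal, we have $d_2 \leq d(G_2) < d_1$, and
  Lemma~\ref{lem:descent} shows that $G_3 = G_2^{\,2}$.

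  Squaring induces a quadratic map $Q \colon V \to M_2$, whose
  bilinear map $B$ is induced by commutation.  For $i \geq 2$ we have
  $[G_i,G_i] \leq G_{i+2}$, so squaring induces linear maps
  $\tau \colon M_i \to M_{i+1}$.  For $x = gG_2 \in V$, the assignment
  $a \mapsto [a,g]$ induces linear maps
  $\lambda(x) \colon M_i \to M_{i+1}$, which depend linearly on~$x$.
  Consider the identity
  \[
    [a^2,g] = [a,g] \, [a,g,a] \, [a,g].
  \]
  For $a \in G_i$ with $i \geq 2$ the middle factor lies in
  $G_{2i+1} \leq G_{i+3}$.  Hence
  $\lambda(x) \tau = \tau \lambda(x)$ on~$M_i$.  For arbitrary
  $a \in G$, reading the identity modulo $G_4$ gives
  \begin{equation} \label{equ:square}
    \tau B(x,y) = \lambda(y) Q(x) + \lambda(x) B(x,y)
    \quad \text{for all $x,y \in V$.}
  \end{equation}

  All the maps $\tau$ are surjective.  Indeed, $\tau M_2 = M_3$
  because $G_3 = G_2^{\,2}$, and $\tau M_i = M_{i+1}$ implies
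  \[
    M_{i+2} = \tau M_{i+1} + \sum_{x \in V} \lambda(x) \tau M_i
    = \tau M_{i+1} + \sum_{x \in V} \tau \lambda(x) M_i
    = \tau M_{i+1}.
  \]
  Thus $d_2 \geq d_3 \geq \ldots$.

  Assume that $d_{i+1} = d_i > 0$ for some $i \geq 2$.  Then
  $\tau \colon M_i \to M_{i+1}$ is bijective, and we can define
  \[
    Q' = \tau^{i-2} Q \colon V \to M_i, \qquad
    \Lambda(x) = \tau^{-1} \lambda(x) \in \End(M_i).
  \]
  Applying to \eqref{equ:square} first $\tau^{i-2}$ and then
  $\tau^{-1} \colon M_{i+1} \to M_i$, we see that $Q'$ and $\Lambda$
  satisfy \eqref{equ:closed}.  By Lemma~\ref{lem:quadratic}, the map
  $Q'$ vanishes on a subspace $V_0$ with $\dim V_0 \geq d - d_i$.  As
  $G_2$ is generated by squares, $Q'(V)$ spans $M_i \neq 0$, and so
  $V_0 \neq V$.

  Let $H \lneq G$ be the pre-image of $V_0$, and let $K \leq G_2$ be
  the pre-image of the kernel of $\tau^{i-2} \colon M_2 \to M_i$.
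  Then $K \trianglelefteq G$, and the square of every element of $H$
  lies in~$K$.  Hence $H/K$ is elementary abelian of rank
  $\dim V_0 + d_i \geq d$, which contradicts $d$-maximality.

  So the $d_i$ decrease strictly until they reach~$0$.  It follows
  that $G_{d+1} = 1$ and $\sum_i d_i \leq d(d+1)/2$, which gives the
  stated bounds.
\end{proof}


\section{Uniform pro-$p$ groups} \label{sec:uniform}

\subsection{}
We use the following facts from \cite[Chapters~4 and~9]{DDMS}.  The
underlying set of a uniform group $U$ of dimension $n$ carries the
structure of a Lie lattice $L(U) \cong \Z_p^n$, preserved by all
automorphisms of $U$, in which $x^m = mx$.  The subgroup
$U_i := U^{p^i}$ equals $p^i L(U)$, and its additive and
multiplicative cosets agree.  In particular, each element of $U^p$ has
a unique $p$th root in~$U$.  The groups $U/U^p$ and $L(U)/pL(U)$
coincide, and $[U_i,U_j] \leq U_{i+j+1}$.  Finally, multiplication in
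$U$ is given by the Hausdorff series, whose homogeneous components
take values in~$L(U)$.  Hence
\begin{equation} \label{equ:hausdorff}
  xy \equiv x + y \pmod{p^{2i} L(U)} \quad \text{for $x,y \in U_i$.}
\end{equation}

The next proposition describes the groups at which Thompson's argument
stops.

\begin{pro} \label{pro:bottom}
  Let $G$ be a pro-$p$ group with a uniform open normal subgroup $U$,
  and let $e \in \N$.  For all sufficiently large $j$ the following
  holds.  Whenever $U_j \leq H \leq G$ and $H^{p^e} \leq U_j$, there
  are a finite subgroup $F \leq G$ and an $F$-invariant open
  sublattice $Y \leq L(U)$ such that
  \begin{enumerate}
  \item $d(H/U_j) \leq d(F) + d_{\Z_p F}(Y)$;
  \item if $F=1$, then $H$ is uniform.
  \end{enumerate}
\end{pro}

\begin{proof}
  Let $\mathcal{S}_j$ be the set of subgroups of $G/U_j$ of exponent
  dividing~$p^e$.  These finite sets form an inverse system.  By
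  compactness, for all large $j$ the image of $\mathcal{S}_j$ in
  $\mathcal{S}_e$ equals the image of $\varprojlim \mathcal{S}_i$.  An
  element of the inverse limit is a subgroup $F$ of $G$ of exponent
  dividing~$p^e$.  As $U$ is torsion-free, $F \cap U = 1$ and $F$ is
  finite.

  Take such a $j$ with $j \geq 2e+1$, and let $H$ be as in the
  statement.  Then $HU_e = FU_e$ for some finite subgroup~$F$.  Put
  $Y = H \cap U$, so that $H/Y \cong FU/U \cong F$.  Every $y \in Y$
  satisfies $p^e y \in p^j L(U)$, whence $U_j \leq Y \leq U_{j-e}$.
  By \eqref{equ:hausdorff}, addition and multiplication agree on
  $U_{j-e}/U_j$.  So $Y$ is an open sublattice of $L(U)$ and $Y/U_j$
  is abelian.

  Since $U_e$ centralises $U_{j-e}/U_j$, the groups $H$ and $F$ induce
  the same automorphisms of this section.  Therefore $Y$ is
  $F$-invariant, and $H/U_j$ is generated by lifts of generators of
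  $H/Y$ together with generators of the $\Z_p F$-module $Y/U_j$.  This
  proves~(1).  If $F=1$, then $H=Y$ is torsion-free and
  \[
    [H,H] \leq U_{2j-2e+1} \leq U_{j+2} \leq H^{p^2}.
  \]
  Thus $H$ is uniform.
\end{proof}

If $\pi(G)=1$, then the group $F$ acts faithfully on~$Y$.  This
follows from Dicman's lemma: an element of finite order with finitely
many conjugates lies in a finite normal subgroup, so that
\begin{equation} \label{equ:dicman}
  \text{if $t \in G$ has finite order and $\Cen_G(t)$ is open, then
    $t \in \pi(G)$.}
\end{equation}

To deal with non-trivial $F$ we use the lemma below.  For odd $p$,
part (1) is \cite[Proposition~3.5]{Kl11}, and part (2) follows the
proof of \cite[Proposition~4.1]{Kl11}.  The lemma is not needed for
torsion-free groups.

\begin{lem} \label{lem:lattice}
  Let $F$ be a finite $p$-group acting faithfully on a lattice $Y$ of
  rank~$n$.
  \begin{enumerate}
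  \item We have $d(F) \leq n/(p-1)$.
  \item If $p \geq 5$ and $F \neq 1$, then
    $d(F) + d_{\Z_p F}(Y) < n$.
  \end{enumerate}
\end{lem}

\begin{proof}
  (1) Only the case $p=2$ requires proof.  We use the fact that a
  $2$-group of permutations of $m$ points needs at most $m/2$
  generators; see \cite[Proposition~3.3]{Kl11}.  Put
  $E = \Q_2 \otimes Y$.  If $E = E' \oplus E''$ is a proper invariant
  decomposition, then the kernel of the action on $E'$ is faithful on
  $E''$, and induction on $n$ applies.  So let $E$ be irreducible.

  Choose a decomposition $E = E_1 \oplus \ldots \oplus E_m$ into
  non-zero subspaces permuted by $F$, with $m$ maximal, and put
  $a = n/m$.  The stabiliser of $E_1$ induces a primitive irreducible
  group $R \leq \GL_a(\Q_2)$, and
  \[
    d(F) \leq m/2 + m \rank(R).
  \]
  By Clifford's theorem all abelian normal subgroups of $R$ are
  cyclic.  Hence $R$ has a cyclic subgroup of index at most $2$, by
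  \cite[Satz~III.7.6]{Hu67}, and $\rank(R) \leq 2$.  This settles the
  case $a \geq 3$.

  Let $a=2$.  As $X^4+1$ is irreducible over $\Q_2$, there is no
  element of order $8$ in $R$, so $R$ is cyclic or quaternion of
  order~$8$.  The latter is impossible, because Hamilton's quaternion
  algebra over $\Q_2$ is a division algebra.  Thus
  $d(F) \leq 3m/2 \leq n$.  Finally, if $a=1$, then
  $R \leq \{ \pm 1 \}$.  In this case $F$ permutes faithfully a set of
  $2n$ vectors, and again $d(F) \leq n$.

  (2) Let $\bar Y = Y/\Cen_Y(F)$, a lattice of rank $m > 0$.  The
  module $\Q_p \otimes \bar Y$ is faithful and has no trivial
  constituent.  By (1) we have $d(F) \leq m/(p-1)$.  Filter $\bar Y$
  by submodules whose factors are lattices, irreducible over~$\Q_p$.
  On each factor, a central element of order $p$ of the induced group
  has no non-zero fixed points.  It therefore makes the factor a free
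  $\Z_p[\zeta]$-module, where $\zeta$ is a primitive $p$th root of
  unity.  Hence $d_{\Z_p F}(\bar Y) \leq m/(p-1)$, and
  \[
    d(F) + d_{\Z_p F}(Y) \leq (n-m) + \frac{2m}{p-1} < n. \qedhere
  \]
\end{proof}

\subsection{}
We are ready to treat the odd primes.  The extraction of roots in the
claim below is borrowed from \cite[Lemma~2.5]{KS}.

\begin{proof}[Proof of Theorems~\ref{thm:odd} and~\ref{thm:radical}]
  Uniform groups satisfy $d(G) = \dim(G)$.  Conversely, let $p$ be odd
  and let $G$ be a pro-$p$ group of finite rank with
  $d(G) = \dim(G) = n$.  Assume that either
  \begin{enumerate}
  \item[(a)] $G$ is torsion-free, or
  \item[(b)] $p \geq 5$ and $\pi(G)=1$.
  \end{enumerate}
  Choose a uniform open normal subgroup~$U$.  Take $j$ so large that
  Proposition~\ref{pro:bottom} applies with $e=2$ and that $N := U_j$
  lies in~$\Phi(G)$.  Then $d(G/N) = n$, so it suffices to prove:
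  \begin{center}
    \emph{if $N \leq H \leq G$ and $d(H/N) \geq n$, then $H$ is
      uniform.}
  \end{center}
  We use induction on $\lvert H:N \rvert$.

  Suppose first that $P_3(H/N) = 1$.  Then $H^{p^2} \leq N$, and
  Proposition~\ref{pro:bottom} provides $F$ and $Y$ with
  $n \leq d(F) + d_{\Z_p F}(Y)$.  We have $F=1$: this is clear in case
  (a), and in case (b) it follows from \eqref{equ:dicman} and
  Lemma~\ref{lem:lattice}(2).  Hence $H$ is uniform.

  Now suppose that $P_3(H/N) \neq 1$, and put $D = \Phi(H)N$.
  Lemma~\ref{lem:descent}, applied to $H/N$, gives normal subgroups
  $N \leq Z \leq D \leq C \lneq H$ of $H$ with
  \begin{equation} \label{equ:step}
    \Phi(C) [D,H] \leq Z \quad \text{and} \quad
    \lvert H:C \rvert = \lvert D:Z \rvert.
  \end{equation}
  The group $C/Z$ is elementary abelian of rank $d(H/N) \geq n$.  By
  induction $C$ is uniform.  Being open in $G$, it satisfies
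  $\lvert C:C^p \rvert = p^n$, and we conclude that
  \[
    Z = C^p.
  \]
  By \eqref{equ:step}, the group $D/Z$ is central in $H/Z$ and has
  exponent $p$.  It contains all commutators and $p$th powers
  of~$H/Z$.  Since $p$ is odd, it follows that
  \[
    \phi \colon H \to D/Z, \quad x \mapsto x^p Z
  \]
  is a homomorphism.

  \smallskip

  \noindent \emph{Claim.} The kernel of $\phi$ is $C$.

  \smallskip

  \noindent \emph{Proof of the claim.} Clearly $C \leq \ker \phi$.
  Let $x \in \ker \phi$.  Then $x^p \in C^p$, so $x^p = a^p$ for some
  $a \in C$.  As $(a^x)^p = a^p$, uniqueness of roots in $C$ gives
  $a^x = a$.  Therefore $t = xa^{-1}$ satisfies $t^p=1$, and it is
  enough to show that $t=1$.  In case (a) there is nothing to do.

  In case (b), note that $[C,t,t] \leq [D,H] \leq C^p$.  Thus
  $(t-1)^2 L(C) \subseteq p L(C)$, and every eigenvalue $\zeta$ of $t$
  on $L(C)$ satisfies $v_p(\zeta-1) \geq 1/2$, where $v_p$ is the
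  valuation with $v_p(p)=1$.  For a primitive $p$th root of unity this
  valuation is $1/(p-1) < 1/2$.  So all eigenvalues equal $1$, and
  $t$, having finite order, centralises~$C$.  Now \eqref{equ:dicman}
  gives $t=1$, and the claim follows.

  \smallskip

  By the claim and \eqref{equ:step}, the map $\phi$ is surjective.
  Consequently
  \[
    [H,H] \leq D = H^p Z = H^p C^p = H^p,
  \]
  and $H$ is powerful.  An element of order $p$ in $H$ would lie in
  $\ker \phi = C$, which is torsion-free.  Hence $H$ is torsion-free,
  and so it is uniform.
\end{proof}

\subsection{}
We come to the results for the prime~$2$.

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
  Put $r = \rank(G)$ and $n = \dim(G)$, and let $U$ be a uniform open
  normal subgroup of~$G$.  Then $r \geq d(U) = n$, and we may assume
  that $r \geq 1$.  The rank of $G$ is the supremum of the ranks of
  its finite quotients; see \cite[Proposition~3.11]{DDMS}.  So we can
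  choose $j$ such that $\rank(G/U_j) = r$ and
  Proposition~\ref{pro:bottom} applies with $e=r$.

  Let $H/U_j$ be minimal among the subgroups of $G/U_j$ that need $r$
  generators.  This group is $d$-maximal, so $H^{2^r} \leq U_j$ by
  Theorem~\ref{thm:dmax}.  Proposition~\ref{pro:bottom} now gives a
  finite subgroup $F \leq G$ and a lattice $Y$ of rank $n$ with
  \[
    r \leq d(F) + d_{\Z_2 F}(Y) \leq d(F) + n.
  \]
  This proves the first assertion and~(1).  If $\pi(G)=1$, then $F$ is
  faithful on $Y$ by \eqref{equ:dicman}, and
  Lemma~\ref{lem:lattice}(1) yields~(2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all-p}]
  Put $n = \dim(G)$.  If $G$ is uniform, then
  $G/G^{\mathbf{p}} \cong (\Z/\mathbf{p}\Z)^n$.  Conversely, suppose
  that $G$ maps onto this group.  For odd $p$ we have $d(G) \leq n$ by
  \cite[Proposition~1.2]{Kl11}, so $d(G) = n$ and
  Theorem~\ref{thm:odd} applies.

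  Let $p=2$, and put $\Phi = \Phi(G)$ and $K = G^4[G,G]$.  Then
  $\Phi^2 \leq K \leq \Phi$, and Theorem~\ref{thm:rank} gives
  \[
    4^n \leq \lvert G:K \rvert \leq \lvert G:\Phi^2 \rvert
    = 2^{d(G) + d(\Phi)} \leq 4^n.
  \]
  Hence $[G,G] \leq K = \Phi^2$.  Modulo $G^4 [G,G]^2 [G,G,G]$, all
  squares are central and have order at most~$2$.  As they generate
  $\Phi$, we deduce that
  \[
    [G,G] \leq \Phi^2 \leq G^4 [G,G]^2 [G,G,G].
  \]
  So the commutator subgroup $R$ of the finite $2$-group
  $\bar G = G/G^4$ satisfies $R = R^2[R,\bar G]$, which forces $R=1$.
  Thus $G$ is powerful, and hence uniform.
\end{proof}

Three known examples mark the limits of these results.

\begin{example} \label{ex:sharp}
  Let $\xi$ be a primitive third root of unity.  The pro-$3$ group
  $G = \langle \xi \rangle \ltimes \Z_3[\xi]$ of
  \cite[Example~2.3]{KS} has $\pi(G)=1$ and $d(G) = \dim(G) = 2$, but
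  it is not uniform.  So Theorem~\ref{thm:radical} fails for $p=3$.

  The $n$th direct power of the pro-$2$ dihedral group
  $\{ \pm 1 \} \ltimes \Z_2$ has trivial periodic radical, dimension
  $n$ and rank $2n$, as noted in~\cite{Kl11}.  So
  Theorem~\ref{thm:rank}(2) cannot be improved.

  The group $G = \Z_2 \ltimes \Z_2$, in which a generator acts by
  inversion, is torsion-free with $d(G) = \dim(G) = 2$, but it is not
  powerful; see \cite[Example~2.7]{KS}.  So for $p=2$ one cannot
  replace $\mathbf{p}$ by $p$ in Corollary~\ref{cor:all-p}.
\end{example}

We have not determined which torsion-free pro-$2$ groups satisfy
$d(G) = \dim(G)$.  The last example suggests the following
possibility.

\begin{question}
  Let $G$ be a torsion-free pro-$2$ group of finite rank with
  $d(G) = \dim(G)$.  Is $\lvert P_i(G) : P_{i+1}(G) \rvert = 2^{d(G)}$
  for all $i \in \N$?
\end{question}


\section{Infinite $d$-maximal groups and flat manifolds}

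It remains to derive the corollaries of
Section~\ref{sec:applications}.

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
  Let $G$ be a $d$-maximal pro-$2$ group and put $d = d(G)$.  For
  every open normal subgroup $N$ of $G$ contained in $\Phi(G)$, the
  quotient $G/N$ is $d$-maximal with $d(G/N) = d$.
  Theorem~\ref{thm:dmax} gives $\lvert G:N \rvert \leq 2^{d(d+1)/2}$.
  As this holds for all such $N$, the group $G$ is finite.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:flat}]
  The group $\Gamma$ is torsion-free and, by Bieberbach's theorem, has
  a normal subgroup $A \cong \Z^n$ of finite index.  Let $\Delta/A$ be
  a Sylow $2$-subgroup of $\Gamma/A$.  As $\Delta$ has odd index,
  restriction embeds $H^1(\Gamma,\F_2)$ into $H^1(\Delta,\F_2)$.  The
  latter space has dimension $d(G)$, where
  $G = \varprojlim \Delta/A^{2^j}$ is the pro-$2$ completion
  of~$\Delta$.  The closure $\bar A \cong \Z_2^n$ of $A$ is open in
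  $G$, so $\dim(G) = n$.  By Theorem~\ref{thm:rank} it suffices to
  show that $G$ is torsion-free.

  An involution of $G$ would lie outside~$\bar A$.  Its image in
  $\Delta/A^2$ would be represented by some $x \in \Delta \setminus A$
  with $x^2 = a^2$ for an element $a \in A$.  Then $(a^x)^2 = a^2$
  gives $a^x = a$.  So $xa^{-1}$ would be an involution of $\Gamma$,
  which is impossible.
\end{proof}

\end{document}
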